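\documentclass[10pt,reqno]{amsart}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\diam}{diam}

\title{The Entropy Norms of Polygonal Shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A $\Z^2$-subshift is polygonal if the symbol at each vertex of some convex lattice polygon is determined by the other symbols in the polygon. Franks and Kra proved that, for a triangle, this fixes the directional entropy up to a constant factor, and they asked for the shape of its unit sphere in general. We determine all the functions that occur, with and without prescribing the directions of the edges. In particular, we show that every norm on $\R^2$ is the directional entropy of a minimal polygonal shift.
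\end{abstract}

\maketitle

\section{Introduction}

Given a finite alphabet $A$ and a subshift $X\subset A^{\Z^2}$, the directional entropy $h_X(v)$ is the exponential growth rate of the number of patterns seen along long thick segments in the direction $v\in\R^2$. It was introduced by Milnor \cite{milnor}, and its dependence on $v$ was studied by Sinai \cite{sinai}, Park \cite{park}, and Boyle and Lind \cite{boyle}. The last two authors showed that its measure-theoretic version is linear on each cone of expansive directions.

Franks and Kra \cite{franks} singled out the \emph{polygonal shifts}, those admitting a \emph{coding polygon}: a convex lattice polygon in which the symbol at any vertex is a function of the remaining symbols. Ledrappier's shift is the basic example. The same condition defines the generating sets used by Cyr and Kra \cite{cyr} in their work on Nivat's Conjecture. For a polygonal shift, $h_X$ is a seminorm. Questions 7.2 and 7.3 of \cite{franks} can be summarised as follows.

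\medbreak\noindent{\bf Question} (Franks and Kra). {\it If the entropy seminorm of a polygonal shift is not zero, must it be a norm? Must its unit sphere be a polygon, determined by a minimal coding polygon of a recoding of the shift?}\medbreak

As far as we know, the strongest results are those of \cite{franks}. If the coding polygon is a triangle, it determines $h_X$ up to a factor. If it has no antiparallel edges, then $h_X$ is zero or a norm whose eccentricity is bounded in terms of the polygon.

Our main result (Theorem \ref{main}) says that no restriction survives in general: every norm on $\R^2$ is the directional entropy of a polygonal shift, and the shift can be taken to be minimal. The only other nonzero seminorms that occur are the multiples of $|\det(e,\cdot)|$ with $e\in\Z^2$. We also describe all the seminorms that are compatible with given edge directions (Theorem \ref{fixed}). It follows that triangles are the only polygons that force the unit sphere to be polygonal.

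An example shows why minimality matters. Let $X_1$ and $X_2$ consist of the two-letter configurations that are constant on columns and on rows, respectively. The unit square is a coding polygon for both $X_1\times X_2$ and the disjoint union $X_1\sqcup X_2$, whose directional entropies are
$$(|v_1|+|v_2|)\log 2\qquad\textrm{and}\qquad \max\{|v_1|,|v_2|\}\log 2.$$
So unions readily produce new norms. In a minimal shift, however, the patterns responsible for the entropy in different directions all occur in every configuration. The coding polygon makes them propagate, and where they cross their entropies tend to add up. The main work consists in preventing this.

\section{Initial concepts and main results}

For $u\in\Z^2$, let $T^u$ be the shift $(T^ux)(g)=x(g+u)$. For a subshift $X$ and a finite set $S\subset\Z^2$, let $P_X(S)$ be the number of restrictions $x|_S$ with $x\in X$. A set $S$ \emph{codes} a set $S'$ if any two configurations of $X$ that agree on $S$ also agree on $S'$. The Euclidean norm is denoted by $\|\cdot\|$.

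Let $S(v,r)$ be the set of lattice points at distance at most $r$ from the segment $[0,v]$. The \emph{directional entropy} is
$$h_X(v):=\sup_{r>0}\ \limsup_{t\to\infty}\frac1t\log P_X(S(tv,r)).$$
It satisfies $h_X(sv)=|s|h_X(v)$ for $s\neq0$, and it equals the topological entropy of $T^v$ when $v\in\Z^2$. Since $S(t'v,r)$ is covered by $\lceil t'/t\rceil$ lattice translates of $S(tv,r+1)$,
\begin{equation}\label{cover}
\limsup_{t'\to\infty}\frac1{t'}\log P_X(S(t'v,r))\leq\frac1t\log P_X(S(tv,r+1))\quad\textrm{for all }t>0.
\end{equation}

By a \emph{polygon} we mean a convex polygon $\Pi$ with nonempty interior and vertices in $\Z^2$. It is a \emph{coding polygon} for $X$ if $(\Pi\cap\Z^2)\setminus\{p\}$ codes $\{p\}$ for every vertex $p$. Let $\mathcal E$ be the set of edges of $\Pi$. For $j\in\mathcal E$, let $\nu_j$ be the primitive integer linear form whose maximum on $\Pi$ is attained along $j$.

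\begin{definition}
A weight $\lambda\in[0,\infty)^{\mathcal E}$ is balanced if $\sum_j\lambda_j\nu_j=0$. We then write
$$w_\lambda(v):=\frac12\sum_{j\in\mathcal E}\lambda_j|\nu_j(v)|.$$
\end{definition}

In both theorems below, $h:\R^2\to[0,\infty)$ is not identically zero, so the subshifts in question are infinite.

\begin{theorem}\label{main}
The following conditions are equivalent:
\begin{enumerate}
\item[(i)] $h=h_X$ for some polygonal shift $X$;
\item[(ii)] $h=h_X$ for some minimal polygonal shift $X$;
\item[(iii)] $h$ is a norm, or $h=c|\det(e,\cdot)|$ for some $c>0$ and $e\in\Z^2$.
\end{enumerate}
Moreover, for each $C\geq1$, the minimal shifts realising the norms with $C^{-1}\|v\|\leq h(v)\leq C\|v\|$ can all be found inside a single polygonal shift of finite type.
\end{theorem}

\begin{theorem}\label{fixed}
Let $\Pi$ be a polygon. There is a subshift $X$ with $h_X=h$ and with some multiple $m\Pi$ as a coding polygon if, and only if,
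$$h=\sup_{\lambda\in\Lambda}w_\lambda$$
for a bounded set $\Lambda$ of balanced weights.
\end{theorem}

For a triangle the balanced weights form a ray, which gives back the rigidity found by Franks and Kra. For the unit square one gets all the seminorms that are invariant under sign changes of the coordinates.

\begin{corollary}\label{ellipse}
If $\Pi$ is not a triangle, then some multiple of $\Pi$ is a coding polygon for a subshift whose entropy norm has an arc of an ellipse in its unit sphere.
\end{corollary}

To prove Theorem \ref{main}, we write $h$ as a supremum of sums of absolute values of rational linear forms. Each sum is realised on bounded islands by bundles of parallel segments, which we call wires. The ends of the wires are signalled by infinite lines, sparse enough to carry no entropy. This keeps the shift polygonal. A condition on digits ensures that lines belonging to different scales never signal an end by accident.

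Section \ref{facts} collects some elementary facts. Theorem \ref{fixed} and Corollary \ref{ellipse} are proved in Section \ref{weights}. Section \ref{sft} introduces the shift of finite type, Section \ref{islands} builds the islands, and Section \ref{last} computes their entropy.

\section{Fundamental notions and facts}\label{facts}

\subsection{Regions coded by a polygon}
The first two lemmas are standard in expansive subdynamics (compare \cite{boyle,franks,milnor}). We prove them in the form we need. Let $\Pi$ be a coding polygon for $X$. Call $v\in\Z^2$ \emph{transverse} if $\nu_j(v)\neq0$ for all $j\in\mathcal E$. For such a vector, put $J:=\{j:\nu_j(v)>0\}$ and
$$\Gamma(c):=\{u\in\Z^2:\nu_j(u)\leq c_j\textrm{ for all }j\in J\},\qquad c\in\Z^J.$$
Let also $W:=S(v,\diam\Pi)$ and $\Omega:=\bigcup_{i\geq0}(W-iv)$.

\begin{lemma}\label{ray}
For every $c$ there is $K\geq0$ such that $\Omega-Kv\subset\Gamma(c)$ and $\Omega+Kv$ codes $\Gamma(c)$. In particular, $T^v$ is expansive, and the patterns on $W$ form a generator for it.
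\end{lemma}
\begin{proof}
The inclusion is clear. Let $\ell$ be one of the forms $\pm\det(v,\cdot)$. Its maximum on $\Pi$ is attained at a single vertex $p$, so $\ell$ is a positive combination of the forms of the two edges through $p$. As $\ell(v)=0$, one of these edges, say $j$, lies in $J$.

Let $G:=\{u\in\Z^2:\ell(u)>0,\ \nu_j(u)\leq c_j\}$. Each $u\in G$ is coded by the other lattice points $u'$ of $u+\Pi-p$, and these satisfy $\ell(u')<\ell(u)$ and $\nu_j(u')\leq c_j$. If $u'\notin G$, then $u'$ is within distance $\diam\Pi$ of $\R v$, and so $u'\in\Omega+Kv$ for a constant $K$. By induction on $\ell(u)$, the set $\Omega+Kv$ codes $G$. The two choices of $\ell$ cover all of $\Gamma(c)$ except its points on $\R v$, which belong to $\Omega+Kv$ if $K$ is large.
\end{proof}

\begin{lemma}\label{seminorm}
The function $h_X$ is a seminorm. In particular, it is continuous.
\end{lemma}
\begin{proof}
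Let $v,w\in\R^2$ be independent and write $u=tv-s_1v+s_2w$. Given $r$, there is $c$, independent of $t$, such that
$$S(t(v+w),r)\subset G:=\{u\in\Z^2:s_1,s_2\geq-c,\ s_1+s_2\leq t+c\}.$$
Order $\Z^2$ lexicographically by $(s_1+s_2,s_1)$. The largest lattice point $p$ of $\Pi$ is a vertex. By induction along this order, $G$ is coded by the lattice points of $(G+\Pi-p)\setminus G$. These satisfy $s_1+s_2\leq t+c$ and $\min\{s_1,s_2\}<-c$, so they are at bounded distance from $[0,tv]\cup[tv,t(v+w)]$. Hence $h_X(v+w)\leq h_X(v)+h_X(w)$. Since $h_X$ is finite on transverse vectors by Lemma \ref{ray}, it is finite everywhere.
\end{proof}

\subsection{Norms and finitely many rational directions}
For primitive vectors $e_1,\ldots,e_k\in\Z^2$, we write $\ell_j:=\det(e_j,\cdot)$.

\begin{lemma}\label{geometry}
For every $C\geq1$ there are primitive vectors $e_1,\ldots,e_k$ such that each norm with $C^{-1}\|v\|\leq h(v)\leq C\|v\|$ has the form
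\begin{equation}\label{target}
h(v)=\sup_{\lambda\in\Lambda}\sum_{j=1}^k\lambda_j|\ell_j(v)|,\qquad\Lambda\subset[0,C]^k.
\end{equation}
\end{lemma}
\begin{proof}
Given a linear form $\xi_0$ of Euclidean norm $1$, choose $\theta$ orthogonal to it with $0<\|2\theta\|<C^{-2}$. Replace the two lines spanned by $\xi_0/2\pm\theta$ with nearby rational lines. Then every form $\xi$ near $\xi_0$ decomposes along these lines as $\xi=\alpha+\beta$, with $\|\alpha-\beta\|\leq C^{-2}\|\xi\|$. By compactness and homogeneity, finitely many rational lines $\R\ell_j$ provide such a decomposition for every $\xi$.

If $|\xi|\leq h$, then $\|\xi\|\leq C$ and $\|\alpha-\beta\|\leq C^{-1}$. Therefore
$$|\xi(v)|\leq|\alpha(v)|+|\beta(v)|=\max\{|\xi(v)|,|(\alpha-\beta)(v)|\}\leq h(v).$$
Also $\|\alpha\|,\|\beta\|\leq C$ and $\|\ell_j\|\geq1$. It remains to take the supremum over all such $\xi$.
\end{proof}

\section{Directional entropy and balanced weights}\label{weights}

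\subsection{The weight of an invariant measure}
Let $\Pi$ be a coding polygon for $X$ and let $\mu$ be a $\Z^2$-invariant probability measure on $X$. We write $H(S\mid S')$ for the conditional entropy of the coordinates in $S$ given those in $S'$. For $j\in\mathcal E$, let $I_j$ be a block of consecutive lattice points of the line $\nu_j=1$, with as many points as the edge $j$. Define
$$\lambda_j(\mu):=H\big(I_j\mid\{\nu_j\leq0\}\big)\leq|I_j|\log|A|.$$
The next formula is an explicit version, for polygonal shifts, of the linearity established in \cite{boyle}.

\begin{proposition}\label{measure}
The weight $\lambda(\mu)$ is balanced, and $h_\mu(T^v)=w_{\lambda(\mu)}(v)$ for every transverse $v$.
\end{proposition}
\begin{proof}
By Lemma \ref{ray}, $H(\Omega+v\mid\Omega)=h_\mu(T^v)$. For $\Gamma=\Gamma(c)$ and large $n$, the same lemma shows that $nH(\Gamma+v\mid\Gamma)=H(\Gamma+nv\mid\Gamma)$ lies between $(n-2K)h_\mu(T^v)$ and $(n+2K)h_\mu(T^v)$. Thus
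\begin{equation}\label{step}
h_\mu(T^v)=H(\Gamma+v\mid\Gamma).
\end{equation}

Start from $c_j=\max_{m\Pi}\nu_j$, with $m$ large. We pass from $\Gamma$ to $\Gamma+v$ by unit increments of the vector $c$, raising its $j$-th coordinate $\nu_j(v)$ times. Consider one increment, from $c$ to $c'$, in the coordinate $j$. The new points form a set $E$ of consecutive lattice points of the line $\nu_j=c_j+1$. Choose a translate $I\subset E$ of $I_j$ at bounded distance from the midpoint of the edge $j$ of $m\Pi$.

We claim that $I\cup\Gamma(c)$ codes $E$. Let $p$ be an endpoint of the edge $j$, let $i$ be the other edge through $p$, and move along $E$ from $I$ towards $mp$. It suffices to check that the lattice points of $u+\Pi-p$ lie in $\Gamma(c')$ for each point $u$ that we meet. The inequalities for $j$ and, if $i\in J$, for $i$ hold because $p$ maximises both forms.

Any other form $\nu_l$, with $l\in J$, stays below its maximum on the half of the edge $j$ that ends at $p$. So its inequality holds, with a margin proportional to $m$, until $u$ is near $mp$. If $i\in J$, then $E$ ends there. If $i\notin J$, write $\nu_l=\alpha\nu_j+\beta\nu_i$. Were $\beta\geq0$, the condition $\nu_l(v)>0$ would give $\alpha>0$, which is impossible for the form of an edge other than $i$ and $j$. Hence $\beta<0$, and $\nu_l$ keeps decreasing as we move. This proves the claim.

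The increment therefore contributes $H(I\mid\Gamma(c))$ to \eqref{step}. The set $\Gamma(c)$ is contained in the half plane $\{\nu_j\leq c_j\}$ and agrees with it on a disc around $I$ of radius proportional to $m$. By martingale convergence, the contribution tends to $\lambda_j(\mu)$. We obtain
$$h_\mu(T^v)=\sum_{j\,:\,\nu_j(v)>0}\lambda_j(\mu)\nu_j(v).$$
Since $h_\mu(T^v)=h_\mu(T^{-v})$ for every transverse $v$, the weight is balanced, and the sum equals $w_{\lambda(\mu)}(v)$.
\end{proof}

\begin{corollary}\label{necessary}
One has $h_X=\sup_\mu w_{\lambda(\mu)}$, where $\mu$ ranges over the $\Z^2$-invariant probability measures on $X$.
\end{corollary}
\begin{proof}
For transverse $v$, the map $T^v$ is expansive, so its measures of maximal entropy form a nonempty compact convex set. The $\Z^2$-action preserves this set and, by the Markov--Kakutani Theorem, fixes one of its points. Hence the equality holds at $v$. Both sides are seminorms, so it holds everywhere.
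\end{proof}

\begin{remark}
In particular, the entropy norm of a uniquely ergodic polygonal shift has a polygonal unit sphere. So minimality cannot be replaced with unique ergodicity in Theorem \ref{main}.
\end{remark}

\subsection{Realising a set of weights}
Given a base $b$, we order the residues modulo $b^a$ lexicographically by their digits, starting from the least significant one. We call this the \emph{digit order}. In it, each class modulo a smaller power of $b$ is an interval.

For a dyadic number $t=l/2^a\in[0,1]$, let $B(t)\subset\Z$ be the union of the first $l$ classes modulo $2^a$. This set depends only on $t$ and increases with $t$. The triangular case of the next lemma uses a device of Kitchens and Schmidt \cite{kitchens} and Einsiedler \cite{einsiedler} for producing subsystems of Ledrappier's shift.

\begin{lemma}\label{blocks}
Let $\lambda$ span an extreme ray of the cone of balanced weights. There are $\kappa>0$ and an increasing family of binary subshifts $X(t)$, indexed by the dyadic $t\in[0,1]$, such that $h_{X(t)}=t\kappa w_\lambda$ and $m\Pi$ is a coding polygon for $X(1)$ for all large $m$.
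\end{lemma}
\begin{proof}
The support of $\lambda$ consists either of two antiparallel edges or of three edges whose forms are those of a lattice triangle.

In the first case, let $j$ be one of the two edges and let $Q$ be a primitive segment parallel to it. Let $X(t)$ consist of the translates of the configurations $y\circ\nu_j$, where $y\in\{0,1\}^{\Z}$ vanishes outside $B(t)$. Then $h_{X(t)}=t|\nu_j|\log2$.

In the second case, let the triangle $Q$ have vertices $0,f,g$, and put $L:=\Z f+\Z g$. Let $Y$ be the set of maps $x:\Z^2\to\Z/2\Z$ that vanish outside $L$ and satisfy
$$x(u)+x(u+f)+x(u+g)=0\quad\textrm{for all }u.$$
For $N=2^a$, the same relation holds with $Nf$ and $Ng$ in place of $f$ and $g$. Each row $\Z f+ng$ determines the next one. Hence restriction to the cosets $if+NL$, with $0\leq i<N$, identifies $Y$ with $Y^N$, and turns $T^{Nv}$ into $T^v\times\cdots\times T^v$ for $v\in L$.

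For $t=l/N$, let $Y(t)$ be the set of $x\in Y$ that vanish on $if+NL$ for all $i\notin B(t)$. Vanishing on $if+NL$ is equivalent to vanishing on both $if+2NL$ and $(i+N)f+2NL$, so $Y(t)$ depends only on $t$ and increases with $t$. Let $X(t)$ be the union of its finitely many translates. As $Y(t)$ is identified with $Y^l$, we get $Nh_{X(t)}=lh_{X(1)}$ on $L$, and hence on $\R^2$. Corollary \ref{necessary}, applied to $Q$, gives $h_{X(1)}=\kappa w_\lambda$. The row $\Z f$ is arbitrary in $Y$, so $\kappa>0$.

Finally, let $p$ be a vertex of $\Pi$. In both cases the forms of the two edges through $p$ attain their maxima on $Q$ at a common vertex $p'$, because no edge form of $Q$ lies strictly between them. Thus $Q-p'+mp\subset m\Pi$ for large $m$, and the other vertices of this translate code $mp$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fixed}]
Necessity follows from Corollary \ref{necessary}. For the converse, let $\lambda^1,\ldots,\lambda^d$ span the extreme rays, with constants $\kappa_i$ and families $X_i(t)$ given by Lemma \ref{blocks}. As $\Lambda$ is bounded, there is an integer $K$ such that each $\lambda\in\Lambda$ can be written as $K\sum_is_i(\lambda)\kappa_i\lambda^i$ with $s_i(\lambda)\in[0,1]$. For a dyadic vector $\mathbf t$, the product $X(\mathbf t):=\prod_iX_i(t_i)^K$ has directional entropy $K\sum_it_i\kappa_iw_{\lambda^i}$.

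Let $X$ be the closure of the union of those $X(\mathbf t)$ for which $\mathbf t\leq s(\lambda)$ coordinatewise for some $\lambda\in\Lambda$. It is contained in $X(1,\ldots,1)$, so $m\Pi$ is a coding polygon for it when $m$ is large. Clearly $h_X\geq h$. Rounding the coordinates of each $\mathbf t$ up to multiples of $2^{-a}$, we cover $X$ by finitely many subshifts of directional entropy at most $h+2^{-a}K\sum_i\kappa_iw_{\lambda^i}$. Letting $a\to\infty$, we get $h_X\leq h$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ellipse}]
The lattice lengths of the edges form a balanced weight $\lambda$, and $w_\lambda$ is a norm. There is a balanced weight $\lambda'$ such that $w_{\lambda'}$ is not a multiple of $w_\lambda$. Indeed, if $\Pi$ has antiparallel edges, take $\lambda'$ supported on such a pair. Otherwise, the functions $|\nu_j|$ are linearly independent, and the cone of balanced weights has dimension $|\mathcal E|-2\geq2$.

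The continuous ratio $w_{\lambda'}/w_\lambda$ is not constant. So, on some sector, $w_\lambda$ and $w_{\lambda'}$ are independent linear forms. Now apply Theorem \ref{fixed} to the weights $\lambda\cos\theta+\lambda'\sin\theta$, with $0\leq\theta\leq\pi/2$. It gives $h_X=(w_\lambda^2+w_{\lambda'}^2)^{1/2}$.
\end{proof}

\section{A polygonal shift of finite type}\label{sft}

From now on, fix primitive vectors $e_1,\ldots,e_k$, a constant $C\geq1$ and an integer $q$ with $\log q\geq2C$. Choose a basis $\varphi_1,\varphi_2$ of the integer linear forms such that
$$M_j:=\max\{|\varphi_1(e_j)|,|\varphi_2(e_j)|\}\geq32\quad\textrm{for all }j.$$
The rows of a high power of $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ will do. Put $\varphi_3:=\varphi_1+\varphi_2$, and let $f_i$ be a primitive vector in the kernel of $\varphi_i$. Since $e_j$ is primitive and $M_j>1$, one has $\varphi_i(e_j)\neq0$ for all $i$ and $j$.

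\subsection{The local rule}
We consider configurations $(x_1,x_2,x_3,y_1,\ldots,y_k)$, with \emph{marker layers} $x_i:\Z^2\to(\Z/q\Z)^k$ and \emph{wire layers} $y_j:\Z^2\to\Z/q\Z$. Let $\chi(u)\in(\Z/q\Z)^k$ be the common value of $x_1(u),x_2(u),x_3(u)$ if they agree, and $0$ otherwise. The shift of finite type $\Sigma$ is defined by
\begin{equation}\label{rule}
x_i(u+f_i)=x_i(u),\qquad y_j(u+e_j)-y_j(u)=\chi_j(u).
\end{equation}

\begin{lemma}\label{polygonal}
The polygon $\sum_i[0,f_i]+\sum_j[0,e_j]$ is a coding polygon for $\Sigma$.
\end{lemma}
\begin{proof}
A vertex $p$ is the sum of some of the vectors $f_i$ and $e_j$. So, for each of these vectors $d$, one of the points $p\pm d$ lies in the polygon. The first rule then determines the three values $x_i(p)$, and hence $\chi(p)$. The second rule determines each $y_j(p)$.
\end{proof}

\begin{definition}
A wire of direction $j$ and value $g\in\Z/q\Z$ is a set $\{u+e_j,\ldots,u+me_j\}$, with $m\geq1$, labelled by $g$. Its terminals are $u$ and $u+me_j$. Their charges are the vectors of $(\Z/q\Z)^k$ whose $j$-th coordinates are $g$ and $-g$, respectively, and whose other coordinates are zero.
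\end{definition}

To place a wire in the layer $y_j$, we write the charge of each terminal along the three marker lines through it. We must then make sure that no other three marker lines meet.

\subsection{Separating scales by digits}
The wires will occupy a positive proportion of the lines of direction $e_j$. So we need a set of admissible terminals whose image under $\ell_j$ is large, while the sums of its images under the $\varphi_i$ are small. Sets with one large and another small linear image go back to Haight \cite{haight}. Here a restriction on digits suffices.

Let $R:=2\max_jM_j$, $b:=16R$ and $Q:=\{u\in\Z^2:|\varphi_1(u)|,|\varphi_2(u)|\leq R\}$. Let $\gamma\in\Z^2$ be the point with $\varphi_1(\gamma)=\varphi_2(\gamma)=5R$.

\begin{definition}
A point $u\in\Z^2$ has rank $a\geq0$ if there are $g_0,\ldots,g_a\in Q$ with
$$u\equiv b^a\gamma+\sum_{i=0}^ab^ig_i\pmod{b^{a+1}\Z^2}.$$
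\end{definition}

\begin{lemma}\label{rank}
The following properties hold.
\begin{enumerate}
\item[(i)] For all $j$, $a\geq0$ and $s\in\Z$, the line $\ell_j=s$ contains points of rank $a$ arbitrarily far in both directions.
\item[(ii)] If $u,u',u''$ have ranks that are not all equal, then $\varphi_1(u)+\varphi_2(u')\neq\varphi_3(u'')$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We first show that $\ell_j(Q)$ meets every class modulo $b$. Up to sign, $\ell_j=\alpha\varphi_2-\beta\varphi_1$, where $\alpha=\varphi_1(e_j)$ and $\beta=\varphi_2(e_j)$ are coprime. By symmetry, assume $|\alpha|=M_j$. For $0\leq s'<b$, choose $0\leq m<M_j$ such that $m':=(s'+\beta m)/\alpha$ is an integer. Then $\alpha m'-\beta m=s'$ and $|m'|\leq b/M_j+M_j\leq R$, as required.

We can therefore choose $g_0,\ldots,g_a$ successively so that $\ell_j(b^a\gamma+\sum b^ig_i)\equiv s$ modulo $b^{a+1}$. As $\ell_j$ maps $\Z^2$ onto $\Z$, adding a suitable vector of $b^{a+1}\Z^2$ gives equality. We may then add any multiple of $b^{a+1}e_j$.

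(ii) Let $a$ be the least of the three ranks. Modulo $b^{a+1}$,
$$\varphi_1(u)+\varphi_2(u')-\varphi_3(u'')\equiv5R\kappa b^a+\sum_{i=0}^ad_ib^i,$$
where $|d_i|\leq4R$ and $\kappa$ is the sum of one or two of the numbers $1,1,-2$. Thus $|\kappa|\in\{1,2\}$. Since $|\sum d_ib^i|<5Rb^a$, the right-hand side is nonzero and has absolute value less than $15Rb^a<b^{a+1}$.
\end{proof}

\section{Configurations with periodic islands}\label{islands}

Let $h$ have the form \eqref{target}. Choose a sequence $(\lambda^{(n)})_{n\geq1}$ in $\Lambda$ in which each element of a countable dense subset appears infinitely often. Put $\rho_{n,j}:=\lambda^{(n)}_j/\log q\leq1/2$.

We place wires in stages. Stage $n$ has a period $N_n=b^{a_n}$, where $0=a_0<a_1<\cdots$. It also \emph{reserves}, for each $j$, an $N_n$-periodic set $F_{n,j}\subset\Z$ of density at most $2^{-n-1}$. Suppose that the stages before $n$ have been built. Set $D_n:=nN_{n-1}$ and $\Delta_n:=\{u\in\Z^2:\|u\|\leq D_n\}$.

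\medbreak\noindent{\it The lines.} Call a residue modulo $N_{n-1}$ \emph{free} for $j$ if it lies in no $F_{m,j}$ with $m<n$. At least half of the residues are free. Let $B_{n,j}\subset\Z$ be the union of the first $\lfloor\rho_{n,j}N_{n-1}\rfloor$ free classes in the digit order.

\medbreak\noindent{\it The islands.} A \emph{table} assigns an element of $\Z/q\Z$ to each pair $(j,s)$ with $s\in B_{n,j}\cap\ell_j(\Delta_n)$. We treat the finitely many tables in turn, building one island for each.

Choose a centre $z\in N_{n-1}\Z^2$ such that all the lines of directions $e_1,\ldots,e_k$ through $z+\Delta_n$ are at distance greater than $D_n$ from the islands already built at this stage. For each pair $(j,s)$, place on the line $\ell_j=\ell_j(z)+s$ a wire that has the value given by the table and covers all the points of $z+\Delta_n$ on that line. The \emph{island} is the union of $z+\Delta_n$ and these wires.

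The terminals are chosen one at a time, all of rank $a_{n-1}$, in such a way that
\begin{equation}\label{generic}
\varphi_1(u)+\varphi_2(u')-\varphi_3(u'')\neq0
\end{equation}
whenever $u,u',u''$ are terminals chosen at this stage and are not all the same terminal. This is possible by Lemma \ref{rank}(i). Indeed, if a new terminal occupies one or two of the three positions in \eqref{generic}, then moving it by $e_j$ changes the expression by one of the nonzero numbers $\pm\varphi_i(e_j)$. So only finitely many points of its line are excluded.

\medbreak\noindent{\it The period.} Let $K_n$ be the union of the islands just built, a finite set. Choose $a_n>a_{n-1}$ so large that:
\begin{enumerate}
\item[(a)] all the numbers in \eqref{generic} have absolute value less than $N_n$;
\item[(b)] distinct translates of $K_n$ by $N_n\Z^2$ are at distance greater than $D_n$;
\item[(c)] for each $j$, the set $F_{n,j}$ of integers $s$ such that the line $\ell_j=s$ passes within distance $D_n$ of $K_n+N_n\Z^2$ has density at most $2^{-n-1}$.
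\end{enumerate}
The islands, wires and terminals \emph{of stage $n$} are those built above together with their translates by $N_n\Z^2$. These translations preserve the rank $a_{n-1}$.

\begin{lemma}\label{properties}
The construction has the following properties.
\begin{enumerate}
\item[(i)] An island of stage $n$ is at distance greater than $D_n$ from every wire of stage at least $n$ that is not one of its own.
\item[(ii)] If $m>n$, then $B_{m,j}+N_n\Z$ has density at most $\rho_{m,j}+\varepsilon_n$, where $\varepsilon_n:=2^{-n}+N_n^{-1}$.
\item[(iii)] If three terminals satisfy $\varphi_1(u)+\varphi_2(u')=\varphi_3(u'')$, then they belong to the same stage $n$ and are translates of a single terminal by $N_n\Z^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
For wires of stage $n$, property (i) follows from the choice of the centres and from (b). Later wires avoid the lines reserved in (c).

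For (ii), a class modulo $N_n$ that meets $B_{m,j}$ is disjoint from $F_{1,j},\ldots,F_{n,j}$. Such classes are intervals in the digit order, so all but the last one are contained in $B_{m,j}\cup\bigcup_{n<i<m}F_{i,j}$. Adding the densities gives the bound.

Property (iii) follows from Lemma \ref{rank}(ii), \eqref{generic} and (a).
\end{proof}

We now define a configuration $\eta$. On each wire of direction $j$, let $y_j$ be the value of the wire, and let $y_j=0$ elsewhere. These wires are disjoint by Lemma \ref{properties}(i). On each line of direction $f_i$ through a terminal, let $x_i$ be the charge of the terminal, and let $x_i=0$ elsewhere.

\begin{proposition}\label{belongs}
The configuration $\eta$ is well defined and belongs to $\Sigma$.
\end{proposition}
\begin{proof}
Suppose two terminals $u,u'$ satisfy $\varphi_i(u)=\varphi_i(u')$. Apply Lemma \ref{properties}(iii) with $u'$ in the $i$-th position and $u$ in the other two. It shows that they are translates of one terminal, so they have the same charge. Thus $x_i$ is well defined, and no point is a terminal of two wires.

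Suppose the three marker lines through a point $w$ contain terminals $u,u',u''$, respectively. Then $\varphi_1(u)+\varphi_2(u')=\varphi_3(w)=\varphi_3(u'')$, so the three terminals belong to one stage $n$ and are congruent modulo $N_n\Z^2$. As $\varphi_1,\varphi_2$ form a basis, $w\in u+N_n\Z^2$, and $w$ is itself a terminal. Hence $\chi$ equals the charge at each terminal and vanishes elsewhere. This gives \eqref{rule}.
\end{proof}

\section{Proof of the main result}\label{last}

Let $X$ be any minimal subshift contained in the orbit closure of $\eta$. By Lemma \ref{polygonal} and Proposition \ref{belongs}, it has a coding polygon. Fix $v\in\R^2\setminus\{0\}$.

\begin{claim}\label{lower}
One has $h_X(v)\geq h(v)$.
\end{claim}
\begin{proof}
Let $r:=\max_j\|e_j\|$. For large $n$, put $t:=(D_n-r)/\|v\|$, so that $S(tv,r)\subset\Delta_n$ and $N_{n-1}=o(t)$ as $n\to\infty$.

Consider the wire layers on $z+S(tv,r)$, where $z$ is the centre of an island of stage $n$. By Lemma \ref{properties}(i), only the wires of this island and those of earlier stages contribute. The earlier contribution is the same for all centres, since $z\in N_{n-1}\Z^2$. The pattern obtained occurs in $\eta$ along the whole coset $z+N_n\Z^2$. It therefore occurs in every configuration of the orbit closure, and so in $X$.

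For each integer $s$ between $0$ and $t\ell_j(v)$, the line $\ell_j=s$ contains a point of $S(tv,r)$. If $s\in B_{n,j}$, the pattern thus determines the entry $(j,s)$ of the table. For each $j$, there are at least $(\rho_{n,j}-N_{n-1}^{-1})\,t|\ell_j(v)|-N_{n-1}$ such entries. Since all tables are used,
$$\frac1t\log P_X(S(tv,r))\geq\sum_j\lambda^{(n)}_j|\ell_j(v)|-o(1).$$
The choice of the sequence $(\lambda^{(n)})$ completes the proof.
\end{proof}

\begin{claim}\label{upper}
One has $h_X(v)\leq h(v)$.
\end{claim}
\begin{proof}
Fix $r>0$. For large $n$, put $t:=nN_n/\|v\|$ and $S:=S(tv,r+1)$. Then $\diam S\leq D_{n+1}$ and $N_n=o(t)$. Call the stages after $n$ \emph{late}. We describe the pattern of $\eta$ on a translate $z+S$ by four pieces of data. In counting them, we use that an $N_n$-periodic set of density $\delta$ contains at most $\delta M+N_n$ of any $M$ consecutive integers.

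First, record $z$ modulo $N_n\Z^2$. There are $N_n^2$ possibilities, and this determines the contribution of the first $n$ stages.

Second, record the late markers. A late terminal has rank at least $a_n$, so it is congruent modulo $N_n\Z^2$ to a sum $\sum_{l<a_n}b^lg_l$ with $g_l\in Q$. Its image under $\varphi_i$ therefore lies in a fixed $N_n$-periodic set of density at most $((4R+1)/b)^{a_n}\leq3^{-a_n}$. Only $o(t)$ of the corresponding lines meet $z+S$, and $x_i$ is constant on each of them. This gives $e^{o(t)}$ possibilities. Now $\chi$ is known on $z+S$.

Third, by Lemma \ref{properties}(i), all the late wires that meet $z+S$ belong to a single island, of some stage $m>n$. If there are none, take $m=n+1$. Record the sets $B_{m,j}+N_n\Z$, for $1\leq j\leq k$. There are at most $2^{kN_n}=e^{o(t)}$ possibilities.

Fourth, for each $j$ and each $s\in(B_{m,j}+N_n\Z)\cap\ell_j(z+S)$, record the value of $y_j$ at the first point of $z+S$ on the line $\ell_j=s$. The points of $z+S$ on this line are consecutive, so \eqref{rule} determines $y_j$ on all of them. On the remaining lines, only the first $n$ stages contribute to $y_j$ in $z+S$. By Lemma \ref{properties}(ii), the logarithm of the number of possibilities in this step is at most
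$$\sum_j\Big((\rho_{m,j}+\varepsilon_n)\big(t|\ell_j(v)|+O(1)\big)+N_n\Big)\log q\leq th(v)+o(t),$$
uniformly in $m$.

These data determine the pattern. Every pattern of $X$ occurs in $\eta$, so $\log P_X(S)\leq th(v)+o(t)$. The claim follows from \eqref{cover} on letting $n\to\infty$, since $r$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (ii) implies (i). Assume (i). By Corollary \ref{necessary}, $h$ is a supremum of seminorms $w_\lambda$. If $h(v)=0$ for some $v\neq0$, all these weights are supported on edges parallel to $v$. As $h$ is not zero, such an edge $j$ exists, and $h$ is a multiple of $|\nu_j|$. This proves (iii).

Assume (iii). Then $h$ has the form \eqref{target}: for a norm this is Lemma \ref{geometry}, and in the other case we take $k=1$. Claims \ref{lower} and \ref{upper} give a minimal polygonal shift $X\subset\Sigma$ with $h_X=h$, which proves (ii). Finally, for the norms with $C^{-1}\|v\|\leq h(v)\leq C\|v\|$, the vectors $e_j$ and the integer $q$ depend only on $C$. So the same shift of finite type $\Sigma$ serves for all of them.
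\end{proof}

\end{document}
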